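\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\seq}{\subseteq}
\newcommand{\Erdos}{Erd\H{o}s}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\title[Sumsets without translation invariance]{Sets containing infinite sumsets without translation invariance}
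\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend \Erdos's sumset conjecture from translation-invariant measures to arbitrary ones. If $\mu$ is a finitely additive probability measure on an abelian group that vanishes on finite sets, then every set $A$ with $\mu^{*n}(A)>1/n$ contains the sum of two infinite sets. The constant $1/n$ is sharp for every $n\geq 2$. This contains the theorem of Moreira, Richter, and Robertson for abelian groups, extends it to all idempotent measures, and applies to sets of integers of polylogarithmic growth. For $k$ summands, we show that the threshold is exactly the solution of a finite extremal problem about permutations. For $k\geq 4$ it is at least $1/2$, however large $n$ is, so the $k$-fold sumset theorem has no such extension. The main tool replaces measures by ultrafilters in all orders of integration at once. No ergodic theory is used.
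\end{abstract}

\maketitle

\section{Introduction}

A \emph{mean} on a set $X$ is a finitely additive probability measure defined on all subsets of $X$. It is \emph{diffuse} if finite sets have measure $0$. The \emph{convolution} of two means on an abelian group $G$ is given by
\[
(\mu*\nu)(A)=\int\nu(A-x)\,d\mu(x),
\]
and $\mu^{*n}$ denotes the convolution of $n$ copies of $\mu$. Following Andrews, Conant, and Goldbring \cite{ACG}, we say that $A\seq G$ has the \emph{sumset property} if $B+C\seq A$ for some infinite $B,C\seq G$.

A set has positive upper Banach density exactly when some translation-invariant mean gives it positive measure. So \Erdos's sumset conjecture, proved by Moreira, Richter, and Robertson, can be stated as follows.

\begin{fact}[\cite{MRR}]\label{fact:MRR}
If $\mu$ is a translation-invariant mean on $\Z$ and $\mu(A)>0$, then $A$ has the sumset property.
\end{fact}

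This had been established earlier for sets of measure greater than $\frac12$ \cite{DGJLLM}, and for sets $A$ such that the formula $x+y\in A$ is stable \cite{ACG}. There are now shorter ergodic proofs \cite{Host,KMRRshort} and a model-theoretic treatment \cite{MP}. Kra, Moreira, Richter, and Robertson \cite{KMRR} strengthened the conclusion to $B_1+\dots+B_k\seq A$, with $k$ arbitrary and all $B_i$ infinite. This was recently extended to countable abelian groups by Li and Su \cite{LS} and by Ackelsberg, Jamneshan, and Shalom \cite{AJS}. All of these results concern sets that are large for an invariant measure.

We show that, for two summands, invariance is not needed.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group, let $\mu$ be a diffuse mean on $G$, and let $n\geq 2$. If $\mu^{*n}(A)>1/n$, then $A$ has the sumset property. For each $n$, the constant $1/n$ is best possible, even for $G=\Z$.
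\end{theorem}

An invariant mean satisfies $\mu^{*n}=\mu$ for all $n$, so Fact \ref{fact:MRR} is a special case, and the same argument covers every diffuse idempotent mean. But $\mu$ may also be concentrated on any infinite set at all. If that set consists of the powers of $3$, then Theorem \ref{thm:main} is a density theorem for sets with $O((\log N)^n)$ elements up to $N$. Corollary \ref{cor:sequence} gives a version that does not mention means.

In view of \cite{KMRR}, one might expect a similar statement for any number of summands. This turns out to be false. For $n\geq k\geq 2$, let $\tau(n,k)$ be the supremum of $\mu^{*n}(A)$, taken over all abelian groups $G$, all diffuse means $\mu$ on $G$, and all $A\seq G$ containing no sum of $k$ infinite sets. Theorem \ref{thm:main} says that $\tau(n,2)=1/n$.

\begin{theorem}\label{thm:main2}
Let $n\geq k\geq 2$.
\begin{enumerate}[$(a)$]
\item $\tau(n,k)$ is the largest density of a set of orderings of $n$ letters which does not contain all $k!$ words $WH_{\pi(1)}\cdots H_{\pi(k)}$ for any word $W$ and nonempty words $H_1,\dots,H_k$.
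\item If $k\geq 4$, then $\tau(n,k)\geq\frac12$.
\end{enumerate}
\end{theorem}

Our starting point is a criterion of Di Nasso, recorded in \cite[Proposition 3.1]{ACG}: $A$ has the sumset property if and only if it belongs to both $p*q$ and $q*p$ for some nonprincipal ultrafilters $p$ and $q$. Given ultrafilters $p_1,\dots,p_n$, any two of the $n$ cyclic rotations of $p_1*\dots*p_n$ have this form. So a set without the sumset property belongs to at most one of them. (The count is reminiscent of Katona's circle method \cite{Katona}.) To use this, one must pass from means to ultrafilters while keeping track of several orders of integration. We do so in Section \ref{sec:means}, for arbitrary relations.

For two variables, that step is essentially the extraction argument of \cite{DGJLLM,MRR}, and a general form of it is \cite[Lemma 2.5]{ZZ}. Measures on spaces of ultrafilters were used to find infinite subgraphs by Fremlin and Talagrand \cite{FT}. Our construction for more variables borrows ideas from the theory of exchangeable arrays \cite{Kal} and from the treatment of hypergraphs by Elek and Szegedy \cite{ES}.

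Section \ref{sec:two} contains the positive results for two summands. Section \ref{sec:sharp} proves sharpness and Theorem \ref{thm:main2}. We do not determine whether $\tau(n,3)$ tends to $0$. Nor do our results decide whether the primes have the sumset property (see \cite{TZ}).

\section{From means to ultrafilters}\label{sec:means}

\subsection{Iterated means and patterns}

In this section we fix a set $X$ and diffuse means $\mu_1,\dots,\mu_n$ on $X$. We identify ultrafilters with $\{0,1\}$-valued means and write $[n]=\{1,\dots,n\}$.

An \emph{arrangement} of $S\seq[n]$ is a word listing each element of $S$ exactly once, and $\Sym_n$ is the set of arrangements of $[n]$. Given an arrangement $\sigma=i_1\cdots i_r$ of $S$ and $R\seq X^S$, set
\[
\mu^\sigma(R)=\int\cdots\int 1_R(x)\,d\mu_{i_r}(x_{i_r})\cdots d\mu_{i_1}(x_{i_1}).
\]
Thus the first letter of $\sigma$ names the outermost integral. Fubini's theorem fails for means, so this number depends on $\sigma$.

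\begin{definition}
Let $R\seq X^n$. A set $\Sigma\seq\Sym_n$ is a \emph{pattern of $R$} if there is a sequence $(b_t)_{t\geq1}$ of distinct elements of $X$ with the following property. If $\sigma=i_1\cdots i_n\in\Sym_n$ and $t_1<\dots<t_n$ satisfy $t_l\equiv i_l\pmod n$ for all $l$, then the tuple $x$ given by $x_{i_l}=b_{t_l}$ is in $R$ if and only if $\sigma\in\Sigma$.
\end{definition}

\begin{theorem}\label{thm:transfer}
For every $R\seq X^n$, there is a probability distribution on the patterns $\Sigma$ of $R$ such that $\Pr(\sigma\in\Sigma)=\mu^\sigma(R)$ for all $\sigma\in\Sym_n$.
\end{theorem}

\begin{remark}
Suppose $(b_t)$ witnesses that $\Sigma$ is a pattern of $R$, and let $p_i$ be a nonprincipal ultrafilter containing $\{b_t:t\equiv i \pmod n\}$. Then $p^\sigma(R)=1$ exactly when $\sigma\in\Sigma$. So the vector $(\mu^\sigma(R))_\sigma$ is a convex combination of vectors $(p^\sigma(R))_\sigma$ arising from nonprincipal ultrafilters.

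If $X$ is a first-order structure and $R$ is definable, then the $p_i$ induce nonalgebraic global types finitely satisfiable in $X$, and $(p^\sigma(R))_\sigma$ records which of their Morley products contain $R$. Theorem \ref{thm:transfer} therefore lets one use measures to verify conditions on types, such as the criterion for the productset property in \cite[Theorem 3.4]{ACG}, with no assumption on the theory.
\end{remark}

\subsection{Graded families}

We work modulo null sets, and all functions are real-valued. Let $\cD$ be a nonempty family of subsets of $[n]$ which is closed under taking subsets.

\begin{definition}
Let $(\cC_T)_{T\in\cD}$ be an increasing family of $\sigma$-algebras in a probability space, with $\cC_\emptyset$ trivial. Write $\partial_T=\bigvee_{T'\subsetneq T}\cC_{T'}$. The family is \emph{graded} if, for each $T\in\cD$, the $\sigma$-algebras $\cC_T$ and $\bigvee_{T'\not\supseteq T}\cC_{T'}$ are conditionally independent over $\partial_T$.
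\end{definition}

The next lemma is an instance of Maurey's sampling argument. It is important that the error does not depend on the functions involved.

\begin{lemma}\label{lem:sample}
Suppose $(\cC_T)_{T\in\cD}$ is graded and $S\in\cD$. For each $T\in\cD$ with $T\not\supseteq S$, let $h_T$ be a $\cC_T$-measurable function with $|h_T|\leq1$. Then, for any $N\geq 1$, there are $\cC_T$-measurable functions $u_{T,l}$ with $|u_{T,l}|\leq 1$, for $T\subsetneq S$ and $1\leq l\leq N$, such that
\[
\Big\|\,\E\Big[\prod_{T\not\supseteq S}h_T\,\Big|\,\cC_S\Big]-\frac1N\sum_{l=1}^N\prod_{T\subsetneq S}u_{T,l}\,\Big\|_2\leq\frac{1}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Choose $\cC_T$-measurable random variables $Y_T$, for $T\in\cD$, with values in $[-1,1]^{\N}$, so that:
\begin{enumerate}[$(i)$]
\item $h_T$, when defined, is the first coordinate of $Y_T$;
\item the conditional law of $Y_T$ given $\partial_T$ is a Borel function $K_T$ of $(Y_{T'})_{T'\subsetneq T}$.
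\end{enumerate}
This is possible by downward induction on $|T|$. Indeed, once $Y_T$ is chosen, its conditional law given $\partial_T$ depends on countably many sets from the $\cC_{T'}$ with $T'\subsetneq T$, and we include their indicator functions among the coordinates of the $Y_{T'}$.

Choose Borel maps $\phi_T$ such that $\phi_T(y,\cdot)$ sends Lebesgue measure on $[0,1]$ to $K_T(y)$. Given a tuple $\xi=(\xi_T)_{T\not\seq S}$ from $[0,1]$, define recursively
\[
Y_T^\xi=\begin{cases}Y_T&\text{if }T\seq S,\\ \phi_T\big((Y^\xi_{T'})_{T'\subsetneq T},\xi_T\big)&\text{otherwise.}\end{cases}
\]
For fixed $\xi$, the variable $Y_T^\xi$ is $\cC_{T\cap S}$-measurable. Let $h_T^\xi$ be its first coordinate.

List the sets $T\not\seq S$ in order of nondecreasing size. Such a set $T$ is contained neither in $S$ nor in an earlier set of the list. By gradedness, the conditional law of $Y_T$ given $\cC_S$ and the earlier variables is therefore still $K_T((Y_{T'})_{T'\subsetneq T})$. It follows that
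\[
\E\Big[\prod_{T\not\supseteq S}h_T\,\Big|\,\cC_S\Big]=\int\prod_{T\not\supseteq S}h_T^\xi\,d\xi.
\]
Replacing the integral by an average over $N$ independent uniform choices of $\xi$ gives an expected squared $L^2$ error of at most $1/N$. Fix choices achieving this bound, and group the factors $h_T^\xi$ according to the proper subset $T\cap S$ of $S$.
\end{proof}

\subsection{A common space for all orders of integration}

We use three standard facts about probability spaces.

First, two families of bounded random variables with the same mixed moments generate isomorphic measure algebras.

Second, two probability spaces with a common measure subalgebra $\cB$ embed in a third, in which they are conditionally independent over $\cB$ (see \cite[\S458]{Fremlin}).

Third, let $(\Omega,\cC)$ be a probability space and $\mu$ a mean on $X$. Write $\ell^\infty(X,\cC)$ for the algebra of bounded functions from $X$ to $L^\infty(\cC)$. By the Gelfand and Riesz theorems, there are a probability space $\Omega^\mu$ and a unital algebra homomorphism $f\mapsto\hat f$ from $\ell^\infty(X,\cC)$ to $L^\infty(\Omega^\mu)$ such that
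\[
\E[\hat f]=\int\E[f(b)]\,d\mu(b).
\]
In particular, $\|\hat f\|_2\leq\sup_b\|f(b)\|_2$. We view elements of $L^\infty(\cC)$ as constant functions on $X$. For $\cE\seq\cC$, let $\hat\cE$ be the $\sigma$-algebra generated by the $\hat u$ with $u\in\ell^\infty(X,\cE)$. Testing against these $\hat u$ shows that $\E[\hat f\mid\hat\cE]$ is the image of the function $b\mapsto\E[f(b)\mid\cE]$.

\begin{proposition}\label{prop:coupling}
There are a probability space, a graded family $(\cC_T)_{T\seq[n]}$, and unital algebra homomorphisms $U_i\colon\ell^\infty(X,\cC_{[n]\setminus\{i\}})\to L^\infty(\cC_{[n]})$, for $i\in[n]$, such that:
\begin{enumerate}[$(a)$]
\item if $i\notin T$ and $f\in\ell^\infty(X,\cC_T)$, then $U_i(f)$ is $\cC_{T\cup\{i\}}$-measurable;
\item $\E[g\,U_i(f)]=\int\E[g\,f(b)]\,d\mu_i(b)$ for all $f$ and all $g\in L^\infty(\cC_{[n]\setminus\{i\}})$.
\end{enumerate}
\end{proposition}

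\begin{proof}
We enlarge $\cD$ one set at a time, starting with $\cD=\{\emptyset\}$ and a one-point space. Write
\[
\cD_i=\{T:i\notin T,\ T\cup\{i\}\in\cD\},\qquad \cC^{(i)}=\bigvee\{\cC_T:T\in\cD,\ i\notin T\}.
\]
At each stage we have a space $\Omega$, a graded family $(\cC_T)_{T\in\cD}$, and unital homomorphisms $U_{i,T}\colon\ell^\infty(X,\cC_T)\to L^\infty(\cC_{T\cup\{i\}})$, for $i\in[n]$ and $T\in\cD_i$, such that
\begin{equation}\label{eq:star}
\E\Big[g\prod_{T\in\cD_i}U_{i,T}(f_T)\Big]=\int\E\Big[g\prod_{T\in\cD_i}f_T(b)\Big]\,d\mu_i(b)
\end{equation}
for all $g\in L^\infty(\cC^{(i)})$ and $f_T\in\ell^\infty(X,\cC_T)$. At the last stage we take $U_i=U_{i,[n]\setminus\{i\}}$. Then $(b)$ is a case of \eqref{eq:star}. Expanding the square in $\|U_i(f)-U_{i,T}(f)\|_2^2$ and applying \eqref{eq:star} gives $0$, which proves $(a)$.

For the inductive step, let $S\notin\cD$ have all of its proper subsets in $\cD$. Fix $i\in S$ and put $S_i=S\setminus\{i\}$. In $\Omega^{\mu_i}$, consider the following $\sigma$-algebras:
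\begin{itemize}
\item $\cU_i=\hat\cC_{S_i}$;
\item $\cW_i$, generated by the $\hat g$ for $g\in L^\infty(\cC^{(i)})$ and the $\hat\cC_T$ for $T\in\cD_i$;
\item $\cB_i$, generated by the $\hat g$ for $g\in L^\infty(\cC_{S_i})$ and the $\hat\cC_T$ for $T\subsetneq S_i$.
\end{itemize}
Then $\cB_i\seq\cU_i\cap\cW_i$. By \eqref{eq:star}, the assignments $\hat g\mapsto g$ and $\hat f_T\mapsto U_{i,T}(f_T)$ preserve mixed moments. So they embed $\cW_i$ in $\Omega$, and this embedding sends $\cB_i$ into $\partial_S$.

\medskip
\noindent\emph{Claim.} $\cU_i$ and $\cW_i$ are conditionally independent over $\cB_i$.
\medskip

It suffices to show that $\E[\hat g\prod_{T\in\cD_i}\hat f_T\mid\cU_i]$ is $\cB_i$-measurable. This function is $\hat F$, where
\[
F(b)=\E\Big[g\prod_{T\in\cD_i}f_T(b)\,\Big|\,\cC_{S_i}\Big].
\]
Since $S\notin\cD$, no member of $\cD_i$ contains $S_i$. Hence $F$ is unchanged if we replace $g$ by its conditional expectation on $\cC_{S_i}\vee\bigvee_{T\not\supseteq S_i}\cC_T$. Moreover, $F(b)$ depends linearly and $L^2$-continuously on $g$, uniformly in $b$. So we may assume that $g=g'\prod_{T\not\supseteq S_i}g_T$, where $g'$ is $\cC_{S_i}$-measurable and $g_T$ is $\cC_T$-measurable, and that all functions are bounded by $1$.

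For each $b$, apply Lemma \ref{lem:sample} to $S_i$ and $h_T=g_Tf_T(b)$, where $f_T=1$ if $T\notin\cD_i$. This yields $u_{T,l}\in\ell^\infty(X,\cC_T)$ such that
\[
\Big\|\hat F-\widehat{g'}\cdot\frac1N\sum_{l=1}^N\prod_{T\subsetneq S_i}\hat u_{T,l}\Big\|_2\leq\frac1{\sqrt N}.
\]
The approximating function is $\cB_i$-measurable and $N$ is arbitrary. This proves the claim.

\medskip
Now extend $\Omega$ by adjoining each $\cU_i$, for $i\in S$, in turn, conditionally independently over $\cB_i$. Set $\cC_S=\partial_S\vee\bigvee_{i\in S}\cU_i$ and $U_{i,S_i}(f)=\hat f$. By construction, $\cC_S$ is conditionally independent of the old space over $\partial_S$.

This is the gradedness condition at $S$. It also preserves the condition at each $T\in\cD$: there is something new to check only if $S\not\supseteq T$, and then $\partial_S$ is already contained in $\bigvee\{\cC_{T'}:T'\in\cD,\ T'\not\supseteq T\}$.

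It remains to check \eqref{eq:star} for $\cD\cup\{S\}$. If $i\in S$, then $\cC^{(i)}$ is unchanged and $\cD_i$ gains the set $S_i$. By the claim, $\cU_i$ and $\cW_i$ have the same joint distribution in the new space as in $\Omega^{\mu_i}$, and this is the required identity. If $i\notin S$, then $\cD_i$ is unchanged, but $g$ may now depend on $\cC_S$. Neither side of \eqref{eq:star} changes if we replace $g$ by its conditional expectation on the old space. That conditional expectation is measurable for the old $\cC^{(i)}$, which contains $\partial_S$, so the inductive hypothesis applies.
\end{proof}

\subsection{Extracting a sequence}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Work in the space given by Proposition \ref{prop:coupling}. For each arrangement $\rho$ of a set $S\seq[n]$ and each $E\seq X^S$, we define a $\cC_S$-measurable indicator function $[E]_\rho$. If $S=\emptyset$, then $X^S$ is a single point, and $[E]_\rho$ is the constant $1$ or $0$ according as $E$ is nonempty or empty. If $i\notin S$ and $E\seq X^{S\cup\{i\}}$, set
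\[
[E]_{i\rho}=U_i\big(b\mapsto[E(b)]_\rho\big),
\]
where $E(b)\seq X^S$ is the fiber of $E$ over $x_i=b$. By induction, $E\mapsto[E]_\rho$ respects the Boolean operations, and $\E[[E]_\rho]=\mu^\rho(E)$.

Define a random subset of $\Sym_n$ by including $\sigma$ when $[R]_\sigma=1$. Each $\sigma$ is included with probability $\mu^\sigma(R)$. We must show that any value $\Sigma$ which is taken with positive probability is a pattern of $R$.

A \emph{system} assigns a set $E_\rho\seq X^S$ to each arrangement $\rho$ of each nonempty $S\seq[n]$. Call it \emph{wide} if the indicator function $P=\prod_\rho[E_\rho]_\rho$ is not $0$. Given $i\in[n]$ and $b\in X$, the \emph{refinement at $(i,b)$} replaces $E_\rho$ by $E_\rho\cap E_{i\rho}(b)$ whenever $i$ does not occur in $\rho$, and leaves the other sets alone. We write $E_i\seq X$ for the set assigned to the one-letter word $i$.

We claim that, for a wide system and any $i$, there are infinitely many $b\in E_i$ such that the refinement at $(i,b)$ is wide. Let
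\[
Q(b)=1_{E_i}(b)\prod_{\rho}[E_{i\rho}(b)]_\rho,
\]
where $\rho$ ranges over the nonempty arrangements omitting $i$. Then $Q(b)$ is $\cC_{[n]\setminus\{i\}}$-measurable. Also, $U_i(Q)$ is the product of those factors of $P$ whose arrangement begins with $i$, so $U_i(Q)\geq P$. Putting $h=\E[P\mid\cC_{[n]\setminus\{i\}}]$, we obtain
\[
\int\E[P\,Q(b)]\,d\mu_i(b)=\int\E[h\,Q(b)]\,d\mu_i(b)=\E[h\,U_i(Q)]\geq\E[hP]=\E[h^2]>0.
\]
Since $\mu_i$ is diffuse, $P\,Q(b)\neq0$ for infinitely many $b$. This is the claim.

Let $E^0_\sigma=R$ for $\sigma\in\Sigma$, let $E^0_\sigma=X^n\setminus R$ for $\sigma\in\Sym_n\setminus\Sigma$, and let $E^0_\rho=X^S$ for arrangements of proper subsets $S$. This system is wide by the choice of $\Sigma$. For $t\geq1$, let $i\in[n]$ be congruent to $t$ modulo $n$. Choose $b_t\in E_i^{t-1}\setminus\{b_1,\dots,b_{t-1}\}$ such that the refinement $E^t$ of $E^{t-1}$ at $(i,b_t)$ is wide.

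Suppose $i_1\cdots i_r$ is an arrangement and $t_1<\dots<t_r$ satisfy $t_l\equiv i_l\pmod n$. We show by induction on $r$ that the tuple given by $x_{i_l}=b_{t_l}$ lies in $E^{t_1-1}_{i_1\cdots i_r}$. For $r=1$, this is the choice of $b_{t_1}$. For $r>1$, the inductive hypothesis puts $(x_{i_2},\dots,x_{i_r})$ in
\[
E^{t_2-1}_{i_2\cdots i_r}\seq E^{t_1}_{i_2\cdots i_r}\seq E^{t_1-1}_{i_1\cdots i_r}(b_{t_1}),
\]
as needed. Since $E^{t_1-1}_\sigma\seq E^0_\sigma$, the case $r=n$ shows that $\Sigma$ is a pattern of $R$.
\end{proof}

\section{\Erdos's conjecture for convolution powers}\label{sec:two}

From now on, $G$ is an abelian group. Given $A,X\seq G$, set
\[
R_A=\{x\in X^n:x_1+\dots+x_n\in A\}.
\]
We take $X=G$ unless otherwise stated. Since $G$ is abelian, for $\sigma=i_1\cdots i_n$ we have
\begin{equation}\label{eq:conv}
\mu^\sigma(R_A)=(\mu_{i_1}*\dots*\mu_{i_n})(A).
\end{equation}

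\begin{definition}
A \emph{$k$-block family} is a subset of $\Sym_n$ of the form
\[
\{WH_{\pi(1)}\cdots H_{\pi(k)}:\pi\text{ a permutation of }[k]\},
\]
where $H_1,\dots,H_k$ are nonempty words and $W$ is a possibly empty word.
\end{definition}

Note that two distinct cyclic rotations of an arrangement can be written as $H_1H_2$ and $H_2H_1$, and so form a $2$-block family.

\begin{lemma}\label{lem:blocks}
If some pattern of $R_A$ contains a $k$-block family, then there are infinite $B_1,\dots,B_k\seq G$ with $B_1+\dots+B_k\seq A$. Moreover, there are positive integers $n_1+\dots+n_k=n$ such that each element of $B_j$ is a sum of $n_j$ elements of $X$.
\end{lemma}

\begin{proof}
Let $(b_t)$ witness the pattern, and let $W,H_1,\dots,H_k$ define the family. A \emph{copy} of a word $i_1\cdots i_r$ is a sequence $t_1<\dots<t_r$ with $t_l\equiv i_l\pmod n$, and its \emph{value} is $b_{t_1}+\dots+b_{t_r}$. Fix a copy of $W$, with value $a$ (so $a=0$ if $W$ is empty). Then choose copies of $H_1,\dots,H_k,H_1,\dots,H_k,\dots$ in turn, each lying entirely after the previous ones. By varying the last index of each copy, we can make all their values distinct.

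Let $C_j$ be the set of values of the chosen copies of $H_j$. The copy of $W$ together with one copy of each $H_j$ is a copy of some $WH_{\pi(1)}\cdots H_{\pi(k)}$. Hence $a+C_1+\dots+C_k\seq A$. Take $B_1=a+C_1$, and $B_j=C_j$ for $j>1$.
\end{proof}

We can now generalize Di Nasso's criterion from two ultrafilters to any number of means.

\begin{theorem}\label{thm:cyclic}
A set $A\seq G$ has the sumset property if and only if there are $n\geq2$ and diffuse means $\mu_1,\dots,\mu_n$ on $G$ such that
\[
\sum_{r=1}^n(\mu_r*\dots*\mu_n*\mu_1*\dots*\mu_{r-1})(A)>1.
\]
\end{theorem}

\begin{proof}
If $B+C\seq A$ with $B,C$ infinite, take $n=2$ and let $\mu_1,\mu_2$ be nonprincipal ultrafilters containing $B$ and $C$, respectively. The sum is then $2$.

Conversely, by \eqref{eq:conv} and Theorem \ref{thm:transfer}, the sum is the expected number of cyclic rotations of $12\cdots n$ in a random pattern of $R_A$. If it exceeds $1$, then some pattern contains two of them, and Lemma \ref{lem:blocks} applies.
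\end{proof}

Taking all $\mu_i$ equal gives the first assertion of Theorem \ref{thm:main}. Letting $n$ grow, we obtain the following.

\begin{corollary}\label{cor:idem}
If $\mu$ is a diffuse mean on $G$ with $\mu*\mu=\mu$, then every $A\seq G$ with $\mu(A)>0$ has the sumset property.
\end{corollary}

Invariant means on infinite abelian groups are diffuse and idempotent, so this contains Fact \ref{fact:MRR}. (For idempotent measures in the model-theoretic setting, see \cite{CG}.) The next consequence involves only ordinary densities, and also controls where the summands lie.

\begin{corollary}\label{cor:sequence}
Let $x_1,x_2,\dots$ be distinct elements of $G$, and let $n\geq2$ and $\delta>1/n$. Suppose that, whenever $t$ is a sum of $n-1$ distinct terms of the sequence,
\[
\liminf_{N\to\infty}\frac{|\{m\leq N:t+x_m\in A\}|}{N}\geq\delta.
\]
Then $B+C\seq A$ for some infinite $B$ and $C$. Moreover, for some $0<r<n$, the elements of $B$ are sums of $r$ terms of the sequence and the elements of $C$ are sums of $n-r$ terms.
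\end{corollary}

\begin{proof}
Let $X=\{x_1,x_2,\dots\}$, and let $\mu$ be an ultralimit of the uniform measures on $\{x_1,\dots,x_N\}$. Then $\mu$ is diffuse, and $\mu(A-t)\geq\delta$ for all $t$ as above. So $\mu^{*n}(A)\geq\delta$. As in the proof of Theorem \ref{thm:cyclic}, some pattern of $R_A\seq X^n$ contains a $2$-block family. Now apply Lemma \ref{lem:blocks}.
\end{proof}

\section{Sharp thresholds and more than two summands}\label{sec:sharp}

\subsection{The exact threshold}

Let $\ex(n,k)$ be the largest size of a subset of $\Sym_n$ containing no $k$-block family. The following is Theorem \ref{thm:main2}$(a)$.

\begin{theorem}\label{thm:exact}
For $n\geq k\geq2$, we have $\tau(n,k)=\ex(n,k)/n!$. The value is the same if only the group $\Z$ is allowed in the definition of $\tau(n,k)$.
\end{theorem}

\begin{proof}
Suppose $A$ contains no sum of $k$ infinite sets. By Lemma \ref{lem:blocks}, every pattern of $R_A$ has size at most $\ex(n,k)$. Apply Theorem \ref{thm:transfer} with all $\mu_i$ equal to $\mu$. By \eqref{eq:conv}, the expected size of the random pattern is $n!\,\mu^{*n}(A)$. This proves the upper bound.

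For the lower bound, fix $\Sigma\seq\Sym_n$ containing no $k$-block family, and fix a large $N$. The \emph{label} of $m\in\N$ is its residue in $\{0,\dots,N-1\}$ modulo $N$. If $m_1<\dots<m_n$ have distinct labels, the \emph{shape} of $\{m_1,\dots,m_n\}$ is the arrangement $i_1\cdots i_n$ such that $m_l$ has the $i_l$-th smallest label. Let $A\seq\Z$ consist of the numbers $3^{m_1}+\dots+3^{m_n}$ such that $\{m_1,\dots,m_n\}$ has distinct labels and has shape in $\Sigma$.

Let $\mu$ be the image under $m\mapsto3^m$ of a translation-invariant mean on $\N$. In the iterated integral defining $\mu^{*n}$, the exponents increase from the outermost variable to the innermost with measure $1$, and their labels are independent and uniform. Therefore
\[
\mu^{*n}(A)=|\Sigma|\binom Nn N^{-n},
\]
which tends to $|\Sigma|/n!$ as $N\to\infty$.

Suppose, toward a contradiction, that $B_1+\dots+B_k\seq A$ with all $B_j$ infinite. For $a\in A$, let $d(a)\in\bigoplus_{\N}\Z$ be its vector of ternary digits. Adding two elements of $A$ produces no carries. Hence, for $a_1,\dots,a_4\in A$,
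\begin{equation}\label{eq:freiman}
a_1+a_2=a_3+a_4\quad\Longrightarrow\quad d(a_1)+d(a_2)=d(a_3)+d(a_4).
\end{equation}
Fix $c_j\in B_j$ and put $a=c_1+\dots+c_k$. For $b\in B_j$, let $v_j(b)=d(a-c_j+b)-d(a)$. Changing one summand at a time and using \eqref{eq:freiman}, we find that
\[
d(b_1+\dots+b_k)=d(a)+v_1(b_1)+\dots+v_k(b_k)\qquad(b_j\in B_j).
\]
For each $j$, the vectors $v_j(b)$ are distinct, have entries in $\{-1,0,1\}$, and have at most $2n$ nonzero entries. By the $\Delta$-system lemma and the pigeonhole principle, we may shrink $B_j$ to an infinite set on which $v_j(b)=v_j^*+w_j(b)$, where $v_j^*$ is fixed and the $w_j(b)$ are nonzero with pairwise disjoint supports. We may also assume that the labels of the support of $w_j(b)$, read from left to right, form a word $H_j$ which does not depend on $b$. Let $W$ be the corresponding word for $v^*=d(a)+\sum_jv_j^*$.

Given a permutation $\pi$ of $[k]$, choose $b_j\in B_j$ so that the supports of
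\[
v^*,\ w_{\pi(1)}(b_{\pi(1)}),\ \dots,\ w_{\pi(k)}(b_{\pi(k)})
\]
lie one after another. Then the labels of the support of $d(b_1+\dots+b_k)$ spell $WH_{\pi(1)}\cdots H_{\pi(k)}$. These $n$ labels are distinct, and they form the same set for every $\pi$. Replacing each label by its rank in that set, we obtain a $k$-block family inside $\Sigma$, a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}.

\begin{corollary}
$\tau(n,2)=1/n$ for all $n\geq 2$.
\end{corollary}

\begin{proof}
The upper bound was proved in Section \ref{sec:two}. The words $WH_1H_2$ and $WH_2H_1$ end in different letters, so the $(n-1)!$ arrangements ending in the letter $n$ contain no $2$-block family.
\end{proof}

\subsection{Four summands}

View $w=w_1\cdots w_n\in\Sym_n$ as the cyclic permutation $s_w=(0\ w_1\ \cdots\ w_n)$ of $\{0,\dots,n\}$. Let $\inv(s_w)$ be the number of pairs $a<b$ with $s_w(a)>s_w(b)$. Since $s_w$ is an $(n+1)$-cycle, we have $\inv(s_w)\equiv n\pmod 2$. So $\inv(s_w)$ takes at most two values modulo $4$.

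\begin{proposition}\label{prop:inv}
The function $w\mapsto\inv(s_w)\bmod 4$ is not constant on any $4$-block family.
\end{proposition}

\begin{proof}
Set
\[
\Phi(w)=\sum_{a<b}\sgn(b-a)\sgn\big(s_w(b)-s_w(a)\big)=\binom{n+1}{2}-2\inv(s_w).
\]
We show that $\Phi$ is not constant modulo $8$ on the family defined by $W,H_1,\dots,H_4$. Call the five nonempty words $0W,H_1,\dots,H_4$ \emph{blocks}. The members of the family correspond to the $24$ cyclic orderings of the blocks. For blocks $x,y$, let
\[
\alpha(x,y)=\sgn\big(\mathrm{last}(y)-\mathrm{last}(x)\big),\qquad\beta(x,y)=\sgn\big(\mathrm{first}(y)-\mathrm{first}(x)\big).
\]
Extend $\alpha$ and $\beta$ bilinearly to formal combinations of blocks. Define a symmetric bilinear form on tensors by $\langle x\otimes y,x'\otimes y'\rangle=\alpha(x,x')\beta(y,y')$.

The graph of $s_w$ consists of the pairs of consecutive letters inside blocks, which do not depend on $w$, and the five pairs $(\mathrm{last}(x),\mathrm{first}(y))$ such that $y$ follows $x$. Let $J_w$ be the sum of the five corresponding tensors $x\otimes y$. Then
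\[
\Phi(w)=c+\lambda(J_w)+\tfrac12\langle J_w,J_w\rangle,
\]
where the constant $c$ and the linear form $\lambda$ do not depend on $w$.

Choose two blocks $u,v$ and a cyclic ordering $x\mapsto x^+$ of the other three. For distinct $x,y$ among those three, let $w_{x,y}$ be obtained by inserting $u$ after $x$ and $v$ after $y$. Inserting $u$ after $x$ changes the tensor by
\[
x\otimes u+u\otimes x^+-x\otimes x^+=u\otimes u-(x-u)\otimes(x^+-u),
\]
and similarly for $v$. Hence there are functions $f$ and $g$ such that
\[
\Phi(w_{x,y})=f(x)+g(y)+D(x,y),\qquad D(x,y)=\alpha(x-u,y-v)\,\beta(x^+-u,y^+-v).
\]
The terms $f$ and $g$ cancel in the sum
\[
\Delta=\sum_x\big(\Phi(w_{x,x^+})-\Phi(w_{x^+,x})\big)=\sum_x\big(D(x,x^+)-D(x^+,x)\big).
\]
If $\Phi$ were constant modulo $8$ on the family, then $8$ would divide $\Delta$. We choose $u$, $v$, and the cyclic ordering so that $\Delta=\pm4$.

Place the five blocks on one circle in the order of their last letters, and on a second circle in the order of their first letters. We have
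\[
\alpha(x-u,y-v)=\alpha(x,y)+\alpha(y,u)+\alpha(u,v)+\alpha(v,x).
\]
This is $\pm2$ if the chords $xu$ and $yv$ cross in the first circle, and $0$ otherwise. The same holds for $\beta$ and the second circle. So $D(x,y)\in\{0,\pm4\}$, and it is enough to make $D(x,y)$ nonzero for exactly one of the six pairs $(x,y)$. Consider the pentagon joining consecutive blocks on the first circle.

\emph{Case 1: two sides of this pentagon cross when drawn in the second circle.} Name the blocks $0,1,2,3,4$ around the first circle so that these sides are $12$ and $34$. Take $u=2$, $v=4$, and the cyclic ordering $0\to1\to3\to0$. In the first circle, the chords $x2$ and $y4$ cross only for $(x,y)=(0,1)$. For this pair $(x^+,y^+)=(1,3)$, and the chords $12$ and $34$ cross in the second circle. So $D(0,1)$ is the only nonzero value.

\emph{Case 2: no two sides cross in the second circle.} Then the two circles carry the same cyclic order, up to reflection. Name the blocks $0,1,2,3,4$ in this order. Take $u=3$, $v=4$, and the cyclic ordering $0\to1\to2\to0$. In either circle, the chords $x3$ and $y4$ cross if and only if $x<y$. The only pair with $x<y$ and $x^+<y^+$ is $(0,1)$, so again $D(0,1)$ is the only nonzero value.
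\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}$(b)$]
By Proposition \ref{prop:inv}, $\Sym_n$ is the union of two sets containing no $4$-block family. So $\ex(n,4)\geq n!/2$. For $k\geq 4$, every $k$-block family contains a $4$-block family, and so $\ex(n,k)\geq n!/2$ as well. Now apply Theorem \ref{thm:exact}.
\end{proof}

Thus $\tau(n,k)$ tends to $0$ for $k=2$, but not for any $k\geq4$. By Theorem \ref{thm:exact}, the remaining case is a question about finite sets of permutations.

\begin{question}
Is $\ex(n,3)=o(n!)$?
\end{question}

The examples in Theorem \ref{thm:exact} use means that are not idempotent. So they do not rule out a common generalization of Corollary \ref{cor:idem} and \cite{KMRR}.

\begin{question}
If $\mu$ is a diffuse idempotent mean on an abelian group and $\mu(A)>0$, must $A$ contain a sum of $k$ infinite sets for every $k$?
\end{question}

\end{document}
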